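\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SK}{\mathbb{S}_K}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\forces}{\Vdash}

\title{Fremlin's Problem FC and the consistent reflection of positive measure}
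\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Borel probability measure $\mu$ on $\RR$ \emph{reflects} if every set of positive outer Lebesgue measure has a translate of positive outer $\mu$-measure. We prove in $ZFC$ that some set of full outer measure meets every translate of the middle-thirds Cantor set in at most two points. Hence the Cantor measure does not reflect, which settles Problem FC on Fremlin's list. For a bounded set of lower box dimension $d<1$ we obtain the optimal bound $\lfloor 1/(1-d)\rfloor$.

On the other hand, it is consistent that some atomless singular measures reflect, even ones carried by compact sets of Hausdorff dimension zero. We determine all reflecting measures in our model. For Baire category we characterise the Cantor sets in $\RR$ that can consistently reflect. These results answer three questions of Elekes and Stepr\=ans.
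\end{abstract}

\section{Introduction}

\subsection{Haar null sets and Problem FC}

Christensen \cite{Ch} calls a subset of an abelian Polish group \emph{Haar null} if it lies in a Borel set all of whose translates are null for some Borel probability measure. In $\RR$ these are the Lebesgue null sets. Problem FC on Fremlin's list \cite{Fr} concerns what happens when the Borel hull is omitted.

Throughout, $\la$ is Lebesgue measure, and Borel measures are identified with the outer measures they generate.

\begin{definition}
A Borel probability measure $\mu$ on $\RR$ \emph{reflects} if for every $X\su\RR$ with $\la(X)>0$ there is $t\in\RR$ with $\mu(X+t)>0$. A Cantor set $K\su\RR$ \emph{reflects} if for every non-meagre $X\su\RR$ there is $t\in\RR$ such that $K\cap(X+t)$ is non-meagre in $K$.
\end{definition}

A measure that has an atom, or is not singular, clearly reflects. Elekes and Stepr\=ans \cite{ES} proved in $ZFC$ that not every measure does: if $K$ is a Cantor set of packing dimension less than $1/2$, then some non-null set meets every translate of $K$ in at most one point. They also proved that, consistently, a certain Cantor set in the group $\prod_m\ZZ_{m+3}$ reflects non-meagreness. They left open the following problems, the first of which is the remaining half of Problem FC.

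\begin{problem}\label{p:FC}
Let $\mu_{Cantor}$ be the natural measure on the middle-thirds Cantor set. If all translates of $X\su\RR$ are $\mu_{Cantor}$-null, must $X$ be Lebesgue null?
\end{problem}

\begin{problem}\label{p:sing}
Is it consistent that some atomless singular measure on $\RR$ reflects?
\end{problem}

\begin{problem}\label{p:cat}
Does their category theorem hold in $\RR$?
\end{problem}

A negative answer to Problem \ref{p:FC} was known under the Continuum Hypothesis, and also under $cov(\mathcal N)=cof(\mathcal N)$ or $non(\mathcal N)=\cc$; see \cite{ES}.

\subsection{The results}

We say that $X\su\RR$ has \emph{full outer measure} if it meets every compact set of positive Lebesgue measure. For the notions of dimension see \cite{Fa}.

\begin{theorem}[First Main Theorem]\label{t:A}
For $j\in\om$ let $K_j\su\RR$ be a non-empty bounded set of lower box dimension $d_j<1$. Then there is a set $X\su\RR$ of full outer measure such that
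\[
|K_j\cap(X+t)|\le\frac1{1-d_j}\qquad\text{for all } j\in\om \text{ and } t\in\RR.
\]
\end{theorem}

The bound is optimal for every value of the dimension (Remark \ref{r:sharp}). A set of packing dimension less than $1$ is a countable union of sets as in the theorem, and $\log2/\log3<2/3$. So we obtain the following.

\begin{corollary}\label{c:FC}
No atomless measure concentrated on a set of packing dimension less than $1$ reflects. Moreover, some set of full outer measure meets every translate of the middle-thirds Cantor set in at most two points. In particular, $ZFC$ gives a negative answer to Problem \ref{p:FC}.
\end{corollary}

The positive results are stated in terms of the maps $\Delta_k:\RR^{k+1}\to\RR^k$,
\[
\Delta_k(y_0,\dots,y_k)=(y_1-y_0,\dots,y_k-y_0).
\]

\begin{definition}
A finite Borel measure $\mu$ on $\RR$ is \emph{smoothing} if for every $k\ge1$ the image of the product measure $\mu^{k+1}$ under $\Delta_k$ is absolutely continuous. A Cantor set $K\su\RR$ is \emph{wide} if $\Delta_k[W]$ has non-empty interior for every $k\ge1$ and every non-empty relatively open $W\su K^{k+1}$.
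\end{definition}

\begin{theorem}[Second Main Theorem]\label{t:B}
The following is consistent with $ZFC$. An atomless Borel probability measure $\mu$ on $\RR$ reflects if and only if there is a Borel set $E$ with $\mu(E)>0$ such that $\mu|_E$ is smoothing.
\end{theorem}

The set of Erd\H os and Kakutani \cite{EK},
\[
C_{EK}=\Big\{\sum_{n\ge2}\frac{d_n}{n!}: d_n\in\{0,\dots,n-2\}\Big\}\su\RR,
\]
is a Cantor set of measure zero. Let $\mu_{EK}$ be the measure on it under which the digits are independent and uniform.

\begin{corollary}\label{c:B}
In the model of Theorem \ref{t:B} the measure $\mu_{EK}$ reflects. Moreover, for every gauge function $h$ there is an atomless reflecting measure carried by a compact set of Hausdorff $h$-measure zero.
\end{corollary}

Thus Problem \ref{p:sing} has an affirmative answer. It also follows that in Corollary \ref{c:FC} one cannot allow dimension $1$, and one cannot replace packing dimension by Hausdorff dimension.

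We do not know whether the `only if' part of Theorem \ref{t:B} is provable in $ZFC$. For category the corresponding implication is provable, so there the description is complete.

\begin{theorem}[Third Main Theorem]\label{t:C}
\leavevmode
\begin{enumerate}[(a)]
\item Every Cantor set in $\RR$ that reflects has a non-empty relatively clopen subset that is wide.
\item It is consistent with $ZFC$ that every Cantor set in $\RR$ with such a subset reflects.
\end{enumerate}
\end{theorem}

Since $C_{EK}$ is wide (Lemma \ref{l:EKwide}), Problem \ref{p:cat} has an affirmative answer as well.

\bigskip

We close the introduction with related work and the sources of our methods. Reflection of non-meagreness in Cantor sets that may depend on $X$ is due to Bartoszy\'nski \cite{Ba} and Burke and Miller \cite{BM}. The latter paper also has a measure version, based on the measured creatures of Ros\l anowski and Shelah \cite{RS}. Elekes and P\'alfy \cite{EP} recently proved a reflection theorem for sets without the property of Baire, again with varying Cantor sets.

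Section \ref{s:neg} follows Darji and Keleti \cite{DK} and \cite{ES} in using perfect sets that meet every forbidden set in finitely many points. The new ingredient is to attach to each finite configuration its own infinite set of good scales. The second example in Corollary \ref{c:B} parallels M\'ath\'e's zero-dimensional compact set, $cof(\mathcal N)$ many translates of which cover $\RR$ \cite{Ma}.

Our posets belong to Zapletal's framework \cite{Za}: the first comes from a polar ideal, the second from an ideal generated by closed sets. The convexity argument in Lemma \ref{l:approx} is akin to the use of Mazur's theorem for Rajchman measures in \cite{KL}. The scheme of the iterations is that of \cite{Ba} and \cite{ES}. Theorem \ref{t:C}(a) is a short consequence of a theorem of Medini, Repov\v s and Zdomskyy \cite{MRZ}.

\section{The negative result: Solution to Problem \ref{p:FC}}\label{s:neg}

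We use a theorem of Mycielski \cite{My}: given countably many Lebesgue null sets $R_i\su[0,1]^{k_i}$, there is a non-empty perfect subset of $[0,1]$ such that no tuple of distinct points of it lies in any $R_i$.

\begin{fact}\label{f:myc}
Let $R_i\su\RR^{k_i}$ $(i\in\om)$ be null, and let $P\su\RR$ be compact with $\la(P)>0$. Then there is $P'\su P$ of cardinality $\cc$ such that no tuple of distinct points of $P'$ lies in any $R_i$.
\end{fact}

\begin{proof}
The map $u\mapsto\min\{x:\la(P\cap(-\infty,x])=u\la(P)\}$ is an injection of $(0,1]$ into $P$ that carries $\la$ to $\la|_P/\la(P)$. Apply Mycielski's theorem to the preimages of the sets $R_i$.
\end{proof}

Fix for the moment a non-empty bounded set $K$ of lower box dimension $d<1$, and let $N$ be the least integer greater than $1/(1-d)$. Then $d<(N-1)(1-d)$, so we can choose $s$ and $\beta$ with
\begin{equation}\label{e:par}
d<s<1,\qquad 0<\beta<1-s,\qquad s<(N-1)\beta.
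\end{equation}
Put $\delta=1-s-\beta>0$ and
\[
A_n=\{\lfloor2^ny\rfloor-e: y\in K,\ e\in\{0,1\}\}.
\]
As $d<s$, the set $\Lambda=\{n:|A_n|\le2^{ns}\}$ is infinite. For a non-empty finite $F\su\RR$ let
\[
T_n(F)=\bigcap_{x\in F}\big(A_n-\lfloor2^nx\rfloor\big).
\]

\begin{definition}
A non-empty finite set $F\su\RR$ is \emph{$K$-good} if
\begin{equation}\label{e:good}
|T_n(F)|\le2^{n(s-(|F|-1)\beta)}
\end{equation}
for infinitely many $n\in\Lambda$.
\end{definition}

Singletons are clearly $K$-good.

\begin{lemma}\label{l:good}
No translate of a $K$-good set with $N$ elements is contained in $K$.
\end{lemma}

\begin{proof}
If $F+t\su K$, then $\lfloor2^nt\rfloor\in T_n(F)$ for every $n$. But if $|F|=N$ and $n>0$, then the right side of \eqref{e:good} is less than $1$, by \eqref{e:par}.
\end{proof}

\begin{lemma}\label{l:ext}
There are null sets $R_m\su\RR^{L_m}$ $(m\ge1)$ with the following property. If no tuple of distinct points of $P'\su\RR$ lies in any $R_m$, and $F$ is $K$-good, then $F\cup\{y\}$ is $K$-good for all but finitely many $y\in P'$.
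\end{lemma}

\begin{proof}
For $n\in\Lambda$ and a non-empty finite set $F$ put
\[
B_n(F)=\{y\in\RR:|T_n(F\cup\{y\})|>2^{-n\beta}|T_n(F)|\}.
\]
We have
\[
\sum_{i\in\ZZ}|T_n(F)\cap(A_n-i)|=|T_n(F)|\,|A_n|,
\]
so at most $2^{n\beta}|A_n|$ terms of this sum exceed $2^{-n\beta}|T_n(F)|$. Each of them contributes an interval of length $2^{-n}$ to $B_n(F)$. Hence $\la(B_n(F))\le2^{-n\delta}$.

Let $\mathcal F_m$ be the family of non-empty sets $F\su[-m,m)$ with $|F|\le m$. The set $B_n(F)$ depends only on the integers $\lfloor2^nx\rfloor$, $x\in F$. So it takes at most $(m2^{n+1})^m$ values as $F$ ranges over $\mathcal F_m$. Choose an integer $L_m>m/\delta$. The set
\[
W_{m,n}=\bigcup_{F\in\mathcal F_m}B_n(F)^{L_m}
\]
has measure at most $(2m)^m2^{n(m-L_m\delta)}$. By the Borel--Cantelli lemma, $R_m=\limsup_{n\in\Lambda}W_{m,n}$ is null.

Now let $F\in\mathcal F_m$ be $K$-good, and let $\Lambda_F$ be the infinite set of those $n\in\Lambda$ that satisfy \eqref{e:good}. Suppose that $F\cup\{y\}$ is not $K$-good. Then $y\notin F$, and for all but finitely many $n\in\Lambda_F$ we have
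\[
|T_n(F\cup\{y\})|>2^{n(s-|F|\beta)}\ge2^{-n\beta}|T_n(F)|,
\]
that is, $y\in B_n(F)$. Therefore any $L_m$ such points $y$ form a tuple in $R_m$, and $P'$ contains fewer than $L_m$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Fix parameters as above for each $K_j$. Let $\{P_\alpha:\alpha<\cc\}$ enumerate the compact sets of positive measure. Apply Fact \ref{f:myc} to $P_\alpha$ and to all the null sets that Lemma \ref{l:ext} provides for the sets $K_j$. This gives $P'_\alpha\su P_\alpha$ of cardinality $\cc$.

We choose $x_\alpha\in P'_\alpha$ recursively, so that every non-empty finite subset of $\{x_\gamma:\gamma\le\alpha\}$ is $K_j$-good for every $j$. At stage $\alpha$, each $j$ and each finite set of earlier points exclude only finitely many points of $P'_\alpha$. So at most $\max(|\alpha|,\aleph_0)<\cc$ points are excluded, and $x_\alpha$ exists.

The set $X=\{x_\alpha:\alpha<\cc\}$ has full outer measure, and Lemma \ref{l:good} gives the required bounds.
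\end{proof}

\begin{remark}\label{r:sharp}
Let $0\le d<1$ and $k=\lfloor1/(1-d)\rfloor$. For $i<k$ let $H_i$ be the set of sums $\sum_{n\ge1}e_n2^{-n}$ with $e_n\in\{0,1\}$ and $e_n=0$ whenever $n\equiv i\pmod k$. The compact set $H=\bigcup_{i<k}H_i+\{0,1\}$ has box dimension $1-1/k\le d$.

Given dyadic rationals $x_0,\dots,x_{k-1}\in[0,1)$, choose the finitely many relevant digits of $t\in[0,1)$ from right to left, so that the $n$th digit of $x_i+t$ is $0$ when $n\equiv i\pmod k$. Then $x_i+t\in H$ for all $i$. By compactness, any $k$ points of $[0,1]$ can be translated into $H$. So every uncountable set has a translate that meets $H$ in at least $k$ points. Adding to $H$ a compact set of box dimension $d$ shows that the bound in Theorem \ref{t:A} is optimal.
\end{remark}

\section{The positive result for measure}\label{s:pos}

\subsection{The forcing poset}

Fix a smoothing probability measure $\mu$. It is atomless, since otherwise the image of $\mu^2$ under $\Delta_1$ would have an atom at $0$.

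For a Borel probability measure $\nu$ on $\RR$ let $\nu^{[k]}$ be the image of $\nu\times\mu^k$ under $\Delta_k$. In other words, $\nu^{[k]}$ is the law of $(y_1-t,\dots,y_k-t)$, where $t,y_1,\dots,y_k$ are independent, $t$ has law $\nu$, and each $y_i$ has law $\mu$.

\begin{definition}
A Borel probability measure $\nu$ is \emph{admissible} if $\nu^{[k]}$ is absolutely continuous for every $k\ge1$. The poset $\PP=\PP_\mu$ consists of the compact sets $p\su\RR$ that carry an admissible measure, ordered by inclusion.
\end{definition}

The measure $\mu$ itself is admissible. Convex combinations and normalised restrictions of admissible measures are admissible. This yields the following.

\begin{fact}\label{f:basic}
Let $\nu$ be admissible. Every compact set of positive $\nu$-measure is a condition, so every Borel set of positive $\nu$-measure contains a condition. If a condition $p$ is covered by finitely many conditions, then these form a predense set below $p$.
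\end{fact}

In particular, conditions of arbitrarily small diameter are dense. So the members of the generic filter, reinterpreted in the extension, have exactly one common point, which we denote by $\dot t$. If $B$ is Borel and $p\su B$, then $p\forces\dot t\in B$ by absoluteness.

Let $\rho$ be the coin tossing measure on $2^\om$. For $S\su\RR\times2^\om$ write $S^w=\{t:(t,w)\in S\}$. The norm of a signed measure is its total variation. The next two lemmas provide the fusion technique for $\PP$.

\begin{lemma}\label{l:approx}
Let $\nu$ be an admissible measure on $p\in\PP$, let $D\su\PP$ be dense open, let $S\su\RR\times2^\om$ be Borel, and let $k\ge1$ and $\eps>0$. Then there are a condition $q\le p$ that is a finite disjoint union of members of $D$, and an admissible measure $\sigma$ on $q$, such that
\[
\|\sigma^{[k]}-\nu^{[k]}\|+\int|\sigma(S^w)-\nu(S^w)|\,d\rho(w)<\eps.
\]
\end{lemma}

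\begin{proof}
For an admissible $\sigma$ let $\Phi(\sigma)\in L^1(\la^k)\oplus L^1(\rho)$ be the pair formed by the density of $\sigma^{[k]}$ and the function $w\mapsto\sigma(S^w)$. The map $\Phi$ is affine, and $\|\Phi(\sigma)-\Phi(\sigma')\|\le2\|\sigma-\sigma'\|$. Let $\mathcal A$ be the convex set of admissible measures that are carried by a finite union of members of $D$ below $p$.

We claim that $\Phi(\nu)$ lies in the norm closure of $\Phi[\mathcal A]$. Otherwise the Hahn--Banach theorem gives bounded Borel functions $g$ on $\RR^k$ and $h$ on $2^\om$, and a real $a$, such that the bounded Borel function
\[
\Gamma(t)=\int g(y_1-t,\dots,y_k-t)\,d\mu^k(y)+\int h(w)1_S(t,w)\,d\rho(w)
\]
satisfies
\[
\int\Gamma\,d\sigma\le a<\int\Gamma\,d\nu\qquad\text{for all }\sigma\in\mathcal A.
\]
Then $p\cap\{\Gamma>a\}$ has positive $\nu$-measure. So it contains a condition, and hence a member of $D$. An admissible measure $\sigma$ on this member belongs to $\mathcal A$ and satisfies $\int\Gamma\,d\sigma>a$. This contradiction proves the claim.

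Take $\sigma\in\mathcal A$ with $\|\Phi(\sigma)-\Phi(\nu)\|<\eps$, carried by $q_1\cup\dots\cup q_m$, where $q_i\in D$ and $q_i\le p$. Choose compact sets $q_i'\su q_i\sm\bigcup_{j<i}q_j$ whose union has $\sigma$-measure sufficiently close to $1$, and discard those that are $\sigma$-null. The remaining ones are disjoint members of $D$. Let $q$ be their union, and replace $\sigma$ by its normalised restriction to $q$.
\end{proof}

\begin{lemma}\label{l:limit}
Let $\nu_n$ $(n\in\om)$ be admissible measures on a fixed compact set such that
\begin{equation}\label{e:cauchy}
\|\nu_{n+1}^{[n+1]}-\nu_n^{[n+1]}\|\le2^{-n}\qquad\text{for all }n.
\end{equation}
If $H_0\supset H_1\supset\dots$ are compact and $\nu_n(H_n)\ge1/2$ for all $n$, then $\bigcap_nH_n\in\PP$.
\end{lemma}

\begin{proof}
Let $\nu$ be the weak limit of a subsequence of $(\nu_n)$. Each $H_m$ is closed and $\nu_n(H_m)\ge1/2$ for $n\ge m$. Hence $\nu(\bigcap_mH_m)\ge1/2$.

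Fix $k$. Along the subsequence, $\nu_n^{[k]}\to\nu^{[k]}$ weakly. On the other hand, taking marginals in \eqref{e:cauchy} shows that $(\nu_n^{[k]})_n$ is a Cauchy sequence in norm. So $\nu^{[k]}$ is a norm limit of absolutely continuous measures. Thus $\nu$ is admissible, and Fact \ref{f:basic} applies.
\end{proof}

Let $\iC$ be the space of sequences $f$ of clopen subsets of $2^\om$ with $\rho(f(n))\le2^{-n}$ for all $n$. It carries the product of the discrete topologies. The sets $N_f=\limsup_nf(n)$, $f\in\iC$, form a base of the $\rho$-null ideal.

Let $\dot f$ be a name for an element of $\iC$. We say that $p$ \emph{reads} $\dot f$ if there is a continuous $F:p\to\iC$ such that $p\forces\dot f=F(\dot t)$. This property passes to stronger conditions and, by Fact \ref{f:basic}, to finite disjoint unions.

\begin{lemma}\label{l:read}
The conditions that read $\dot f$ are dense.
\end{lemma}

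\begin{proof}
Start with any $p_0$ and an admissible $\nu_0$ on it. By Lemma \ref{l:approx} there are $p_{n+1}\le p_n$ and admissible measures $\nu_{n+1}$ on $p_{n+1}$ such that \eqref{e:cauchy} holds and $p_{n+1}$ is a finite disjoint union of conditions deciding $\dot f(n)$. By Lemma \ref{l:limit}, $q=\bigcap_np_n$ is a condition. For $t\in q$ let $F(t)(n)$ be the value decided by the piece of $p_{n+1}$ that contains $t$. Then $F$ is continuous and $q\forces\dot f=F(\dot t)$.
\end{proof}

\subsection{Properness and preservation of outer measure}

For $f\in\iC$ and $z\in2^\om$ write $f\sqsubseteq_nz$ if $z\notin f(m)$ for all $m\ge n$. Below, $\MM$ is always a countable elementary submodel of a large $H(\chi)$ that contains the poset in question. A real $z$ is random over $\MM$ iff for every $f\in\iC\cap\MM$ there is $n$ with $f\sqsubseteq_nz$.

\begin{definition}\label{d:pres}
A poset \emph{preserves $\sqsubseteq$} if the following holds. Let $z$ be random over $\MM$. Let $\dot f_i\in\MM$ $(i<l)$ be finitely many names for elements of $\iC$, let $f_i^*\in\iC\cap\MM$, and let $\langle r_n:n\in\om\rangle\in\MM$ be a decreasing sequence of conditions such that $r_n\forces\dot f_i|n=f_i^*|n$ for all $i$ and $n$. Suppose that $f_i^*\sqsubseteq_{n_i}z$ for $i<l$. Then some $\MM$-generic $q\le r_0$ forces that $z$ is random over $\MM[\dot G]$ and that $\dot f_i\sqsubseteq_{n_i}z$ for all $i<l$.
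\end{definition}

The following is an instance of Shelah's preservation theorem; see \cite[Sections 5 and 6]{Go} or \cite[Sections 6.1 and 6.3]{BJ}.

\begin{theorem}\label{t:pres}
A poset that preserves $\sqsubseteq$ is proper, and all $\rho$-non-null sets of the ground model remain non-null in its extensions. A countable support iteration of posets that preserve $\sqsubseteq$ also preserves $\sqsubseteq$.
\end{theorem}

Every atomless Borel probability measure on $\RR$ is Borel isomorphic to $\rho$ \cite[17.41]{Ke}, and $\la$ is equivalent to such a measure. So non-null sets are preserved for all these measures as well.

\begin{lemma}\label{l:pres}
$\PP$ preserves $\sqsubseteq$.
\end{lemma}

\begin{proof}
Let the data of Definition \ref{d:pres} be given. By elementarity we may assume that $\mu\in\MM$. Let $\{D_j\}_{j\in\om}$ enumerate the dense open subsets of $\PP$ in $\MM$, and let $\{\dot g_j\}_{j\in\om}$ enumerate the names in $\MM$ for elements of $\iC$.

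We construct triples $(p_j,\nu_j,S_j)\in\MM$ such that
\begin{enumerate}[(1)]
\item $\nu_j$ is an admissible measure on $p_j\in\PP$, and $S_j\su p_j\times2^\om$ is closed;
\item $\nu_j(S_j^z)>1/2$;
\item $p_0\le r_0$, and every condition contained in $S_0^z$ forces $\dot f_i\sqsubseteq_{n_i}z$ for all $i<l$;
\item $p_{j+1}\le p_j$, $S_{j+1}\su S_j$, and $\|\nu_{j+1}^{[j+1]}-\nu_j^{[j+1]}\|\le2^{-j}$;
\item $p_{j+1}$ is a finite union of members of $D_j\cap\MM$;
\item every condition contained in $S_{j+1}^z$ forces $z\notin N_{\dot g_j}$.
\end{enumerate}
We use repeatedly that a Borel property coded in $\MM$ holds at $z$ if it holds $\rho$-almost everywhere.

\emph{The first step.} Working in $\MM$, choose for every $n$ a condition $r_n'\le r_n$ that reads each $\dot f_i$, say through $F_{n,i}$, and an admissible measure $\tau_n$ on $r'_n$. Put
\[
Z_n=\{(t,w)\in r_n'\times2^\om:F_{n,i}(t)\sqsubseteq_nw\text{ for all }i<l\}.
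\]
This set is closed, and $\int(1-\tau_n(Z_n^w))\,d\rho(w)\le l2^{1-n}$. Hence $\tau_n(Z_n^w)\to1$ for almost every $w$, and so for $w=z$.

Fix $n$ with $\tau_n(Z_n^z)>1/2$ and let $(p_0,\nu_0,S_0)=(r_n',\tau_n,Z_n)$. A condition contained in $S_0^z$ forces $\dot f_i\sqsubseteq_nz$. Being below $r_n$, it also forces $z\notin f_i^*(m)=\dot f_i(m)$ for $n_i\le m<n$. This gives (3).

\emph{The inductive step.} Let $D\in\MM$ be the dense open set of those members of $D_j$ that read $\dot g_j$. Apply Lemma \ref{l:approx} in $\MM$ to $p_j$, $\nu_j$, $D$ and $S_j$, with $k=j+1$ and $\eps=2^{-j-i}$, for each $i\in\om$. We get a sequence $\langle(q_i,\sigma_i):i\in\om\rangle\in\MM$.

The errors are summable in $i$. So $\sigma_i(S_j^w)\to\nu_j(S_j^w)$ for almost every $w$, and hence for $w=z$. Fix $i$ with $\sigma_i(S_j^z)>1/2$, and put $p_{j+1}=q_i$ and $\nu_{j+1}=\sigma_i$. Then (5) holds, and $p_{j+1}$ reads $\dot g_j$ through some $F\in\MM$.

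By Fubini's theorem, $\nu_{j+1}(\{t:w\in N_{F(t)}\})=0$ for almost every $w$, and hence for $w=z$. So for $n$ large enough the closed set
\[
S_{j+1}=\{(t,w)\in S_j:t\in p_{j+1},\ F(t)\sqsubseteq_nw\}\in\MM
\]
satisfies (2). Properties (1), (4) and (6) are clear.

By Lemma \ref{l:limit}, $q=\bigcap_jS_j^z$ is a condition. It is $\MM$-generic by (5) and Fact \ref{f:basic}. It forces that $z$ is random over $\MM[\dot G]$ by (6), and (3) gives the remaining requirements.
\end{proof}

\subsection{The Main Lemma}

The point of the next proof is that an admissible measure stays admissible when it is conditioned on a typical value of $y_1-t$.

\begin{lemma}\label{l:main}
If $X\su\RR$ has full outer measure, then $\PP\forces\mu(X+\dot t)>0$.
\end{lemma}

\begin{proof}
Fix a Borel isomorphism $\varphi:\RR\to2^\om$ that carries $\mu$ to $\rho$. If the lemma fails, then there are $p$ and $\dot f$ with $p\forces\varphi[X+\dot t]\su N_{\dot f}$. By Lemma \ref{l:read} we may assume that $p$ reads $\dot f$ through some $F$. Let $\nu$ be an admissible measure on $p$.

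Let $(t,y)$ have law $\nu\times\mu$, and put $x=y-t$. Then $x$ has law $\nu^{[1]}$. Let $\nu_x$ be the conditional law of $t$ given $x$. Almost surely $\varphi(y)\notin N_{F(t)}$. Therefore, for $\nu^{[1]}$-almost every $x$, the measure $\nu_x$ is concentrated on the Borel set
\[
H_x=\{t\in p:\varphi(x+t)\notin N_{F(t)}\}.
\]

Next, for every $k\ge1$ we have
\[
\nu^{[k+1]}=\int\delta_x\times(\nu_x)^{[k]}\,d\nu^{[1]}(x),
\]
where $\delta_x$ is the Dirac measure at $x$. The left side has a density $u(x,v)$ on $\RR\times\RR^k$. By the uniqueness of disintegrations, for $\nu^{[1]}$-almost every $x$ the measure $(\nu_x)^{[k]}$ has the density $u(x,\cdot)/\int u(x,v)\,dv$. Hence $\nu_x$ is admissible for $\nu^{[1]}$-almost every $x$.

Both conclusions hold on a Borel set of full $\nu^{[1]}$-measure. As $\nu^{[1]}$ is absolutely continuous, this set has positive Lebesgue measure, so it contains some $x\in X$. By Fact \ref{f:basic} there is a condition $q\su H_x$. Then $q\le p$ and $q\forces\varphi(x+\dot t)\notin N_{\dot f}$, a contradiction.
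\end{proof}

\subsection{Putting the proof together}\label{s:together}

We need some standard facts about a countable support iteration of length $\om_2$, over a model of $GCH$, of proper posets of size at most continuum. Write $V_\alpha$ for the model after $\alpha$ steps.

The iteration has the $\aleph_2$-chain condition. The Continuum Hypothesis holds in $V_\alpha$ for $\alpha<\om_2$, and every real of $V_{\om_2}$ lies in such a $V_\alpha$. Moreover, the usual closing-off argument (compare \cite[Lemma 12]{Ba}) gives the following.

\begin{fact}\label{f:refl}
If $X\su\RR$ is non-null (non-meagre) in $V_{\om_2}$, then there are $\alpha<\om_2$ and $X_0\su X$ such that $X_0\in V_\alpha$ and $X_0$ is non-null (non-meagre) in $V_\alpha$.
\end{fact}

Absolute continuity of a coded measure can be expressed by the $\eps$--$\delta$ condition for finite unions of rational boxes. So it is absolute between these models, and so is being smoothing.

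\begin{proof}[Proof of Theorem \ref{t:B}]
Iterate posets of the form $\PP_\mu$ as above, using bookkeeping so that every smoothing probability measure of $V_{\om_2}$ is used cofinally often. By Lemma \ref{l:pres} and Theorem \ref{t:pres}, applied to the intervals of the iteration, a set that is non-null for an atomless measure in some $V_\alpha$ remains so in all later models. We work in $V_{\om_2}$.

Suppose first that $\mu(E)>0$ and that $\mu'=\mu|_E/\mu(E)$ is smoothing. Let $\la(X)>0$, and take $\alpha$ and $X_0$ from Fact \ref{f:refl}. Choose $\beta\ge\alpha$ such that the iterand at stage $\beta$ is $\PP_{\mu'}$. In $V_\beta$ the set $X_0$ is still non-null, so $X_0+\QQ$ has full outer measure.

By Lemma \ref{l:main}, in $V_{\beta+1}$ some translate of $X_0+\QQ$ is $\mu'$-non-null. Since $\QQ$ is countable, $\mu'(X_0+t)>0$ for some $t$. This remains true in $V_{\om_2}$, and therefore $\mu(X+t)>0$.

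Conversely, suppose that $\mu$ is atomless and reflects. For $k\ge1$ let $Z_k\su\RR^k$ be a Lebesgue null Borel set that carries the singular part of the image of $\mu^{k+1}$ under $\Delta_k$. Let all these sets be coded in $V_\alpha$, where $\alpha<\om_2$.

In $V_\alpha$ use the Continuum Hypothesis to choose an increasing sequence $\langle\MM_\xi:\xi<\om_1\rangle$ of countable elementary submodels and reals $x_\xi\in\MM_{\xi+1}$ such that $\langle Z_k:k\ge1\rangle\in\MM_0$, every Borel code lies in some $\MM_\xi$, and $x_\xi$ is random over $\MM_\xi$. Then $X=\{x_\xi:\xi<\om_1\}$ is non-null in $V_\alpha$, and hence in $V_{\om_2}$.

By Fubini's theorem and induction on the length, a tuple of distinct points of $X$ avoids every null set coded in $\MM_0$. In particular it avoids $\Delta_k^{-1}[Z_k]$. By translation invariance the same holds for tuples of distinct points of $X+t$, for every $t$.

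Choose $t$ such that $Y=X+t$ has $\mu(Y)>0$, and a Borel set $E\supset Y$ with $\mu(E)=\mu(Y)$. Every Borel subset of $E$ of positive $\mu$-measure meets $Y$. So, by Fubini's theorem again, every Borel subset of $E^{k+1}$ of positive $\mu^{k+1}$-measure meets $Y^{k+1}$. The tuples with a repeated entry form a $\mu^{k+1}$-null set, because $\mu$ is atomless. It follows that
\[
\mu^{k+1}\big(E^{k+1}\cap\Delta_k^{-1}[Z_k]\big)=0.
\]
Thus the image of $(\mu|_E)^{k+1}$ vanishes on $Z_k$. It is dominated by the image of $\mu^{k+1}$, so it is absolutely continuous. Hence $\mu|_E$ is smoothing.
\end{proof}

\subsection{Singular smoothing measures}

\begin{lemma}\label{l:digits}
Let $b_n\ge2$ $(n\ge1)$ be integers and $Q_n=b_1\cdots b_n$. Let $u_n$ be independent random vectors in $\ZZ^k\cap[-b_n,b_n]^k$. Let $\eps_n$ be the norm distance between the law of $u_n$ modulo $b_n$ and the uniform law on $(\ZZ/b_n\ZZ)^k$. If $\sum_n\eps_n<\infty$, then the law of $\sum_nu_n/Q_n$ is absolutely continuous.
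\end{lemma}

\begin{proof}
By coupling, we can change each $u_n$ with probability at most $\eps_n$ so that it becomes uniform modulo $b_n$, keeping the bounds and the independence. Almost surely this changes only finitely many terms, so it changes the sum by a rational vector. If $Z$ is null, then so is $Z+\QQ^k$. Hence we may assume that $\eps_n=0$ for all $n$.

Let $m\in\ZZ^k\sm\{0\}$, and let $n$ be least such that $m\notin Q_n\ZZ^k$. With $Q_0=1$, the vector $m/Q_{n-1}$ is integral and not divisible by $b_n$. So $\exp(2\pi i\,m\cdot u_n/Q_n)$ has mean zero. By independence, the $m$th Fourier coefficient of the law of the sum vanishes. Thus the sum is uniformly distributed modulo $\ZZ^k$, and its law is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:B}]
By Theorem \ref{t:B} it suffices to produce smoothing measures.

Consider first $\mu_{EK}$. Let $d_0,\dots,d_k$ be independent and uniform in $\{0,\dots,b-2\}$. Let $v\in(\ZZ/b\ZZ)^k$ and $r=|\{0,v_1,\dots,v_k\}|$. The probability that $\Delta_k(d_0,\dots,d_k)\equiv v\pmod b$ is
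\[
\frac{b-r}{(b-1)^{k+1}}=b^{-k}\Big(1+\frac{k+1-r}{b}+O_k(b^{-2})\Big).
\]
We have $r=k+1$ for all but a proportion $O_k(1/b)$ of the vectors $v$. So the distance from the uniform law is $O_k(b^{-2})$. Lemma \ref{l:digits} with $b_n=n+1$ shows that $\mu_{EK}$ is smoothing.

Now let $h$ be a gauge function. Choose pairwise disjoint intervals $I_s=(a_s,c_s]$ of positive integers, indexed by $s\in2^{<\om}$, such that
\begin{equation}\label{e:gauge}
\sum_s2^{a_s}h(2^{-c_s})<\infty.
\end{equation}
For $w\in2^\om$ put $A_w=\bigcup_{s\su w}I_s$. Let $K_w$ be the set of sums $\sum_{n\ge1}e_n2^{-n}$ with $e_n\in\{0,1\}$ and $e_n=0$ for $n\in A_w$. Let $\mu_w$ be the measure on $K_w$ under which the other digits are independent fair bits. Put
\[
K=\bigcup_wK_w,\qquad\mu=\int\mu_w\,d\rho(w).
\]
The set $K$ is a continuous image of a closed subset of $2^\om\times2^\om$, so it is compact, and it carries $\mu$. For each $s$, the set $\bigcup_{w\supset s}K_w$ is covered by $2^{a_s}$ intervals of length $2^{-c_s}$. Summing over the strings $s$ of a given large length, we see from \eqref{e:gauge} that $K$ has Hausdorff $h$-measure zero.

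If $w_0,\dots,w_k$ are distinct, then the sets $A_{w_i}$ are pairwise almost disjoint. So under $\mu_{w_0}\times\dots\times\mu_{w_k}$, for all large $n$, at most one of the $k+1$ digits in position $n$ is prescribed, and the others are independent fair bits. Their image under $\Delta_k$ is then uniform modulo $2$. By Lemma \ref{l:digits}, the image of $\mu_{w_0}\times\dots\times\mu_{w_k}$ under $\Delta_k$ is absolutely continuous. Integrating with respect to $\rho^{k+1}$ shows that $\mu$ is smoothing.
\end{proof}

\section{The category analogue}

\subsection{The necessary condition}

We use the following $ZFC$ theorem of Medini, Repov\v s and Zdomskyy \cite{MRZ}, which extends a result of Banakh and Zdomskyy \cite{BZ}. Given countably many meagre sets $R_i\su\RR^{k_i}$, there is a non-meagre $X\su\RR$ such that no tuple of distinct points of $X$ lies in any $R_i$.

\begin{proof}[Proof of Theorem \ref{t:C}(a)]
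Let $K$ be a Cantor set that reflects. Consider all $k\ge1$ and all clopen $W\su K^{k+1}$ such that $\Delta_k[W]$ is nowhere dense. Apply the above theorem to the countably many nowhere dense sets $\Delta_k^{-1}[\Delta_k[W]]$ to obtain $X$.

For some $t$ the set $Y=K\cap(X+t)$ is non-meagre in $K$. So $Y$ is dense in some non-empty clopen $K'\su K$. If $K'$ were not wide, then $\Delta_k[W]$ would be nowhere dense for some $k$ and some non-empty clopen $W\su(K')^{k+1}$. But $W$ contains a tuple of distinct points of $Y$. Translating this tuple by $-t$ contradicts the choice of $X$.
\end{proof}

\subsection{The forcing poset and preservation of non-meagreness}

Fix a wide Cantor set $K$. Call a non-empty compact set $C\su\RR$ \emph{admissible} if $\Delta_k[W]$ has non-empty interior for every $k\ge1$ and every non-empty relatively open $W\su C\times K^k$. Thus $K$ is admissible.

Let $\iI$ be the $\sigma$-ideal generated by the closed sets that contain no admissible set. Let $\SK$ be the poset of Borel sets not in $\iI$, ordered by inclusion. The closure of a non-empty relatively open subset of an admissible set is admissible. So the generators of $\iI$ are nowhere dense in every admissible set, and we obtain the following.

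\begin{fact}\label{f:comeagre}
A Borel set that is comeagre in an admissible set is a condition.
\end{fact}

By Solecki's theorem \cite{So}, an analytic set outside a $\sigma$-ideal generated by closed sets contains a $G_\delta$ set outside the ideal. So the $G_\delta$ conditions are dense in $\SK$.

We also use two general facts about posets of Borel sets modulo a $\sigma$-ideal \cite[Chapter 2]{Za}. The poset adds a real $\dot t$ such that each condition $p$ forces $\dot t\in p$. If the poset is proper, then every name for a real is a Borel function of $\dot t$ below a dense set of conditions.

As in \cite{ES}, a poset is \emph{Cohen-preserving} if for every $\MM$, every condition $p\in\MM$ and every real $c$ that is Cohen over $\MM$, some $\MM$-generic $q\le p$ forces that $c$ is Cohen over $\MM[\dot G]$. Such posets are proper and preserve non-meagre subsets of $\RR$ and of Cantor sets, and the property is preserved by countable support iterations \cite[Section 6.3]{BJ}.

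The next lemma is essentially Zapletal's theorem on ideals generated by closed sets \cite[Section 4.1]{Za}. We prove it in the form that we need.

\begin{lemma}\label{l:cohen}
$\SK$ is Cohen-preserving.
\end{lemma}

\begin{proof}
Let $\MM$, $p$ and $c$ be given. Let $D_n$ enumerate the dense open subsets of $\SK$ in $\MM$, and let $\dot U_n$ enumerate the names in $\MM$ for dense open subsets of $\RR$. Put
\[
E_n=\{r\in D_n\cap\MM:r\forces c\in\dot U_n\}.
\]
Every condition $r\in\MM$ has an extension in $E_n$. Indeed, consider the rational open intervals $J$ such that some $r'\le r$ in $D_n$ forces $J\su\dot U_n$. Their union is a dense open set in $\MM$, so one of them contains $c$. By elementarity the corresponding $r'$ can be found in $\MM$.

Let $q=p\cap\bigcap_n\bigcup E_n$. If $q\notin\iI$, then each of the countable sets $E_n$ is predense below $q$, and $q$ is as required. So let $F_n\in\iI$ $(n\in\om)$ be closed. We must find a point of $q\sm\bigcup_nF_n$.

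We construct a decreasing sequence of conditions $r_n\in\MM$ below $p$, each of the form $r_n=\bigcap_mO_{n,m}$ with $O_{n,m}$ open. Let $r_0\le p$ be any such condition. Given $r_n$, put $O=\bigcap_{i,m\le n}O_{i,m}\sm F_n$. Then $r_n\cap O\notin\iI$, so there is a compact rational interval $J_n\su O$ with $r_n\cap J_n\notin\iI$. Extend the condition $r_n\cap J_n\in\MM$ to a member of $E_n$, and then to a $G_\delta$ condition $r_{n+1}\in\MM$.

By compactness the closures of the sets $r_n$ have a common point. This point lies in every $J_n$. So it lies in no $F_n$ and in every $O_{i,m}$. Hence it lies in every $r_i$, and therefore in $q$.
\end{proof}

\subsection{The Main Lemma and the end of the proof}

\begin{lemma}\label{l:maincat}
If $X\su\RR$ is non-meagre in every interval, then $\SK$ forces that $K\cap(X+\dot t)$ is non-meagre in $K$.
\end{lemma}

\begin{proof}
Otherwise there are a condition $p$ and a Borel set $N\su p\times K$ such that every section $N_t$ is meagre in $K$ and $p\forces K\cap(X+\dot t)\su N_{\dot t}$. We may assume that $p$ is a bounded $G_\delta$ set none of whose non-empty relatively open subsets lies in $\iI$.

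Let $C$ be the closure of $p$. Every non-empty relatively open subset of $C$ contains a closed set outside $\iI$, and hence an admissible set. Therefore $C$ is admissible. By the Kuratowski--Ulam theorem there are dense open sets $O_n\su C\times K$ with $\bigcap_nO_n\su(p\times K)\sm N$.

Let $W$ range over a countable base of $C\times K$, and let $U$ range over the non-empty members of countable bases of the spaces $K^k$. We claim that for comeagre many $x\in\RR$ the following hold whenever $x\in\Delta_1[W]$:
\begin{enumerate}[(i)]
\item $x\in\Delta_1[W\cap O_n]$ for every $n$;
\item $\{v\in\RR^k:(x,v)\in\Delta_{k+1}[W\times U]\}$ has non-empty interior for every $k$ and every $U\su K^k$.
\end{enumerate}
To see this, fix $W$, $n$, $k$ and $U$, and let $J$ be an open interval that meets $\Delta_1[W]$. Then $W'=W\cap\Delta_1^{-1}[J]$ is non-empty and open. As $C$ is admissible, $\Delta_1[W'\cap O_n]$ contains an interval and $\Delta_{k+1}[W'\times U]$ contains an open box. So $J$ has a subinterval on which (i) holds for this $n$, and a subinterval on which (ii) holds for this $U$. Thus each of the countably many exceptional sets is nowhere dense, which proves the claim.

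The set $\Delta_1[C\times K]$ contains an interval, so it contains some $x\in X$ as in the claim. Let $C_x=\{t\in C:x+t\in K\}$. The sets $\{t\in C_x:(t,x+t)\in W\}$ form a base of this non-empty compact set. The image under $\Delta_k$ of the product of such a set with $U$ is exactly the set in (ii). Hence $C_x$ is admissible.

By (i), the set
\[
q=\Big\{t\in C_x:(t,x+t)\in\bigcap_nO_n\Big\}
\]
is comeagre in $C_x$, so it is a condition by Fact \ref{f:comeagre}. Now $q\le p$ and $q\forces x+\dot t\in K\sm N_{\dot t}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}(b)]
Iterate the posets $\SK$ as in Subsection \ref{s:together}, using every wide Cantor set of the final model cofinally often. Being wide is absolute, since it only says that countably many coded compact sets contain rational boxes. By Lemma \ref{l:cohen}, every interval of the iteration preserves non-meagre sets.

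In $V_{\om_2}$ let $K$ be wide and let $X$ be non-meagre. Take $\alpha$ and $X_0$ from Fact \ref{f:refl}, and a stage $\beta\ge\alpha$ at which $\SK$ is used. In $V_\beta$ the set $X_0+\QQ$ is non-meagre in every interval. By Lemma \ref{l:maincat}, in $V_{\beta+1}$ there is $t$ such that $K\cap(X_0+t)$ is non-meagre in $K$. This remains true in $V_{\om_2}$. So $K$ reflects, and hence so does every Cantor set in which $K$ is relatively clopen.
\end{proof}

Finally, the digit argument of \cite{EK} gives the promised example.

\begin{lemma}\label{l:EKwide}
$C_{EK}$ is wide.
\end{lemma}

\begin{proof}
Let $T_m=\{\sum_{n>m}d_n/n!:d_n\in\{0,\dots,n-2\}\}$. Every non-empty open subset of $C_{EK}^{k+1}$ contains a translate of $T_m^{k+1}$ for some $m>2k$. So it suffices to show that $\Delta_k[T_m^{k+1}]\supset[0,1/(m+1)!]^k$ for such $m$.

By compactness we only need to treat vectors with coordinates
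\[
v_i=\sum_{n=m+2}^M\frac{e_{i,n}}{n!},\qquad e_{i,n}\in\{0,\dots,n-1\}.
\]
Put $v_0=0$ and $e_{0,n}=0$. As $n>2k+2$, we can choose $d_n\in\{0,\dots,n-1\}$ such that $d_n+e_{i,n}\not\equiv-1,-2\pmod n$ for all $i\le k$. Let $y=\sum_{n=m+2}^Md_n/n!$.

In the addition $y+v_i$ every carry is $0$ or $1$. So for $n\ge m+2$ the $n$th digit of the sum differs from $n-1$, and the $(m+1)$st digit is at most $1$. Hence $y+v_i\in T_m$ for all $i\le k$, as required.
\end{proof}

\section{Open problems}

Theorem \ref{t:B} describes the reflecting measures in one model, and Theorem \ref{t:A} excludes a large class of measures in every model. The following question asks whether the description is optimal.

\begin{problem}\label{p:open}
Is it provable in $ZFC$ that every atomless reflecting measure has a non-zero smoothing restriction?
\end{problem}

By the proof of Theorem \ref{t:B}, this implication holds whenever the measure analogue of the theorem of \cite{MRZ} does. So an affirmative answer to the next question would settle Problem \ref{p:open}.

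\begin{problem}
Given countably many null sets $R_i\su\RR^{k_i}$, is there always a non-null $X\su\RR$ such that no tuple of distinct points of $X$ lies in any $R_i$?
\end{problem}

Our two consistency results use different iterations.

\begin{problem}
Can $\mu_{EK}$ and $C_{EK}$ reflect in the same model?
\end{problem}

\end{document}
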